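# Oriented discrepancy of Hamilton cycles: the exact Ore-type theorem and bounds by the independence number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph on $n\ge3$ vertices whose minimum degree sum over non-adjacent pairs is $\sigma_2\ge n$. We prove that every orientation of $G$ has a Hamilton cycle with at least $\lceil\sigma_2/2\rceil$ forward edges. This is best possible. It contains the Freschi–Lo theorem and proves a conjecture of Ai, Guo, Gutin, Lan, Shao, Yeo and Zhou that was known only up to an error of $o(n)$. We also show that $4\alpha(G)+O(1)$ backward edges suffice in such graphs, while $\alpha(G)$ can always be forced. Finally, we show that the worst-case number of backward edges in $G(n,p)$ has order $\log(np)/p$, from the Hamiltonicity threshold up to $p=1/2$.

## 1. Introduction

Given an orientation of a graph $G$, traverse a Hamilton cycle of $G$ in one of its two directions. An edge is *forward* if its orientation agrees with the traversal, and *backward* otherwise. For Hamiltonian $G$, let $b(G)$ be the least integer such that every orientation has a Hamilton cycle with at most $b(G)$ backward edges.

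If we make every vertex of an independent set a source, each of these vertices is entered by a backward edge. Hence
$$b(G)\ge\alpha(G).\tag{1}$$

Let $\sigma_2(G)$ be the minimum of $d(u)+d(v)$ over distinct non-adjacent $u,v$, with $\sigma_2(K_n)=2n-2$. An *Ore graph* is a graph on $n\ge3$ vertices with $\sigma_2\ge n$. Ore graphs are Hamiltonian [13].

### Previous results

Gishboliner, Krivelevich and Michaeli [10] proved that $\delta(G)\ge(n+8k)/2$ and $n\ge30+4(k-1)$ guarantee $(n+k)/2$ forward edges. They conjectured that $\delta(G)\ge n/2$ guarantees $\delta(G)$ forward edges. Freschi and Lo [6] proved this conjecture and asked for an Ore-type version.

Ai, Guo, Gutin, Lan, Shao, Yeo and Zhou [1] conjectured that $\lceil\sigma_2/2\rceil$ forward edges can be guaranteed in every Ore graph. They obtained $(n+k)/2$ when $\sigma_2\ge n+8k$ and $n\ge30+4(k-1)$. Chang, Cheng, Wang, Wei and Yan [3] obtained $\max\{n/2,\ \sigma_2/2-o(n)\}$ using regularity and absorption.

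For the independence number, Gerke et al. [9] proved $b(G)\le5$ for 2-connected graphs with $\alpha(G)\le2$. For random graphs above the Hamiltonicity threshold, [10] gives $b(G(n,p))=o(n)$ with high probability (whp).

### New results

Our main theorem proves the $\lceil\sigma_2/2\rceil$ conjecture for every $n$.

**Theorem 1.** *Every orientation of an Ore graph $G$ has a Hamilton cycle with at least $\lceil\sigma_2(G)/2\rceil$ forward edges.*

Since $\sigma_2\ge2\delta$, this contains the Freschi–Lo theorem, which our proof does not use. The bound is sharp, as observed in [1]. For $n/2\le f\le n-2$, join a clique of order $f$ to an independent set of order $n-f$. Then $\sigma_2=2f$, or $2f-1$ after deleting one joining edge. By (1), no more than $f$ forward edges can be guaranteed.

The next theorem shows that in every Ore graph, $b(G)$ has the order of $\alpha(G)$.

**Theorem 2.** *If an orientation of an Ore graph $G$ can be partitioned into $k$ directed paths, then it has a Hamilton cycle with at most $4k+13000$ backward edges. Consequently,*
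$$\alpha(G)\le b(G)\le4\alpha(G)+13000.$$

For Dirac graphs, this improves the Freschi–Lo bound $b(G)\le n-\delta$ whenever $4\alpha+13000<n-\delta$. We have not optimised the additive constant. The factor $4$ cannot be replaced by any number below $5/4$; see the end of Section 4.

A graph is *$m$-joined* if there is an edge between any two disjoint sets of $m$ vertices.

**Theorem 3.** *There is an absolute constant $A$ such that every Hamiltonian $m$-joined graph $G$ has $b(G)\le Am$.*

**Corollary 4.** *If $(\log n+\log\log n+\omega(1))/n\le p\le1/2$, then whp*
$$b(G(n,p))=\Theta\left(\frac{\log(np)}p\right).$$

This replaces the $o(n)$ of [10] by the correct order of magnitude.

Besides Ore's theorem, we use the Gallai–Milgram theorem [8]: every orientation of $G$ can be partitioned into at most $\alpha(G)$ directed paths. The case of complete graphs is Rédei's theorem. Section 5 uses further known results, stated there.

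## 2. Notation and two insertion lemmas

Adjacency ($\sim$), degrees, paths and cycles refer to the underlying graph. Every path and cycle comes with a direction of traversal, and a *step* is an ordered pair of consecutive vertices. We write $|P|$ for the number of vertices of $P$ and $d_P(v)$ for the number of neighbours of $v$ in $P$.

For $u\sim v$, put $[uv]=1$ if the edge is oriented from $u$ to $v$, and $[uv]=0$ otherwise. Let $F(P)$ be the number of forward steps of a path or cycle $P$. For a path $P$, let $F^*(P)$ be the larger of the values of $F$ on $P$ and on its reverse. Thus $F^*(P)\ge1$ if $|P|\ge2$.

A *segment* $uYv$ of a cycle $C$ is a subpath in the direction of $C$, with $u\ne v$ and possibly empty interior $Y$. Let $P=p_1\dots p_k$ be disjoint from $C$, with $u\sim p_1$ and $v\sim p_k$. We can then *replace* $Y$ by $P$ to obtain a new cycle. When $Y$ is empty, we say that $P$ is *inserted*; this changes $F$ by at least $F(P)-1$. Insertion between consecutive vertices of a path is defined in the same way.

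**Lemma 5.** *Let $P$ be a path with ends $a,b$, possibly equal, disjoint from $T$. Suppose that either*

- *$T$ is a cycle and $d_T(a)+d_T(b)\ge|T|+1$, or*
- *$T$ is a path and $d_T(a)+d_T(b)\ge|T|+2$.*

*Then both $P$ and its reverse can be inserted into $T$.*

*Proof.* If the path from $a$ to $b$ cannot be inserted, then each step $uv$ of $T$ satisfies at most one of $u\sim a$ and $v\sim b$. This bounds the sum by $|T|$ for a cycle, and by $(|T|-1)+2$ for a path. The hypothesis is symmetric in $a$ and $b$. ∎

The next lemma uses the classical idea of bypassing a segment and reinserting it, as in [2].

**Lemma 6.** *Suppose $\sigma_2(G)\ge n+1$, and a cycle $C$ and a path $P=p_1\dots p_k$ partition $V(G)$. Let $uYv$ be a shortest segment of $C$ with $u\sim p_1$ and $v\sim p_k$, and obtain $C'$ by replacing $Y$ by $P$. Suppose that $Y$ is nonempty, and that either $k\le4$ or each end of $Y$ has at most one neighbour in $P$. Then $G$ has a Hamilton cycle $H$ with*
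$$F(H)\ge F(C')+F^*(Y)-1\ge F(C)+F(uPv)-3.$$

If $Y$ is empty, the last bound holds trivially with $H=C'$.

*Proof.* Write $Y=y_1\dots y_\ell$ and let $T$ be the path $C-Y$. By minimality, $p_1$ and $p_k$ have no neighbours in $Y$, and $P$ cannot be inserted into $T$. Hence
$$d(p_1)+d(p_k)\le|T|+1+2(k-1).$$
Since $n=|T|+k+\ell$, the degree-sum condition gives $d(y_1)+d(y_\ell)\ge|T|+2\ell+3$. Therefore
$$d_{C'}(y_1)+d_{C'}(y_\ell)\ge|T|+5.$$
If $k\le4$, this exceeds $|C'|$. In the other case, $d_T(y_1)+d_T(y_\ell)\ge|T|+3$. By Lemma 5, we can insert $Y$ into $C'$ in its better direction. The second inequality of the lemma follows from $F(uYv)\le F(Y)+2$. ∎

Let $z\notin C$ have at least two neighbours on $C$. They divide $C$ into $d_C(z)$ segments, called the *gaps* of $z$. The *size* of a gap $uYv$ is $|Y|$, and its *gain* is
$$\gamma=[uz]+[zv]-F(uYv)\le2.$$
This is the change in $F$ when $Y$ is replaced by $z$. Every neighbour of $z$ on $C$ starts one gap and ends one gap, so
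$$\sum_{\text{gaps}}([uz]+[zv])=d_C(z),\qquad \sum_{\text{gaps}}\gamma=d_C(z)-F(C).\tag{2}$$

## 3. Proof of Theorem 1

Take a counterexample with $n$ minimum, and put $f=\lceil\sigma_2/2\rceil$. By Rédei's theorem, $G$ is not complete. If $2f\le n+1$, any Hamilton cycle would suffice in its better direction. Hence
$$\sigma_2\ge2f-1\ge n+1.$$

Call a cycle *good* if it has at least $f$ forward steps. No Hamilton cycle is good. Call a vertex *heavy* if its degree is at least $f$, and *light* otherwise. The light vertices form a clique, so some vertex is heavy.

Let $x$ be a vertex of maximum degree $\Delta$, and put
$$K=n-1-\Delta,\qquad S=\Delta-f+1\ge1.$$
A vertex of minimum degree has a non-neighbour, whose degree is at most $\min\{\Delta,n-2\}$. Thus
$$\delta\ge f-S\ge K+2,\qquad \delta\ge2f-n+1\ge3.\tag{3}$$
Since $\sigma_2(G-x)\ge\sigma_2(G)-2\ge n-1$, minimality gives a Hamilton cycle $C_0$ of $G-x$ with $F(C_0)\ge f-1$.

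### Step 1. Some good cycle misses at most $\min\{3,\delta-2\}$ vertices

This step builds on an idea of Freschi and Lo [6]: exchange a vertex for a mostly backward segment, and then reinsert parts of that segment.

If $C_0$ is good, there is nothing to prove. Otherwise the gains of $x$ on $C_0$ sum to $S\ge1$. A gap of positive gain has at most one forward step. Replacing its interior by $x$ gives a good cycle, and the reversed interior is a path with at most $K$ vertices and at most one backward step.

Among all partitions of $V(G)$ into a good cycle $C$ and a path $P=p_1\dots p_k$ with at most one backward step, choose one with $k$ minimum. Then $1\le k\le K\le\delta-2$, so every vertex of $P$ has at least three neighbours on $C$.

Suppose $k\ge4$. An initial or final subpath of $P$ with at least three vertices has a forward step. Inserting it would keep the cycle good, so no such subpath can be inserted into $C$.

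Take a shortest segment $uYv$ as in Lemma 6. Then $Y=y_1\dots y_\ell$ is nonempty, and $y_1\not\sim p_1$. Also $y_1\not\sim p_j$ for $j\ge3$, since otherwise $p_1\dots p_j$ could be inserted between $u$ and $y_1$. Thus $d_P(y_1)\le1$, and symmetrically $d_P(y_\ell)\le1$. Lemma 6 now forces $F(P)\le2$, so $k=4$.

The set $V(P)$ is not a clique, since otherwise we could have chosen $P$ directed, with $F(P)=3$. It therefore contains an induced path $abc$, and
$$d_C(a)+d_C(c)\ge n+1-4=|C|+1.$$
Insert $abc$ in a direction with a forward step. The result is a good cycle missing one vertex, contradicting the minimality of $k$. Hence $k\le3$.

### Step 2. An extremal good cycle

From now on, let $C$ be a good cycle chosen so that, in order of priority:

1. $N=|C|$ is maximum;
2. $F(C)$ is maximum;
3. $R=V(G)\setminus V(C)$ has as few light vertices as possible.

Put $r=|R|$. By Step 1, $1\le r\le3$, and every vertex of $R$ has at least three neighbours on $C$. We record three consequences of this choice.

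**(A)** *No path of $G[R]$ with a forward step can be inserted into $C$. No two heavy vertices of $R$ are adjacent, and $G[R]$ has no induced three-vertex path.*

The first assertion follows from the maximality of $N$. By Lemma 5, adjacent $a,b\in R$ therefore satisfy
$$d(a)+d(b)\le N+2(r-1)\le n+1<2f.$$
An induced path $abc$ in $R$ would have $d_C(a)+d_C(c)\ge n-1>N$, so it could be inserted in either direction.

**(B)** *If $z\in R$ has a gap $uv$ of size $0$, then $F(C)=f$, the gain is $-1$, and $[uz]=[zv]=0$. Every heavy $z\in R$ has such a gap.*

Indeed, inserting $z$ loses at most one forward step and cannot give a good cycle. If $z$ is heavy, then $2d_C(z)\ge n+2-2(r-1)>N$, so $z$ has two consecutive neighbours.

**(C)** *A gap of size $1$ of a vertex $z\in R$ has gain at most $0$. If $z$ is light, its gain is at most $-1$.*

The first assertion follows from the maximality of $F(C)$. The second follows from the third criterion, because every non-neighbour of a light vertex is heavy.

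### Step 3. The set $R$ contains a light vertex

Suppose not. Then $R$ is independent by (A), and $F(C)=f$ by (B). Take $z\in R$, so that $d_C(z)\ge f$. The sizes of its gaps sum to $N-d_C(z)$, so (2) gives
$$\sum_{\text{gaps}}(\gamma+1-|Y|)=3d_C(z)-f-N\ge2f-N\ge3.$$
By (B), (C) and $\gamma\le2$, a summand is positive only if $|Y|=\gamma=2$, and then it equals $1$. There are therefore at least three gaps of size $2$ and gain $2$.

Replace the interior $ab$ of one of them by $z$. The resulting cycle $C'$ has $N-1$ vertices and $f+2$ forward steps. No vertex outside $C'$ has two consecutive neighbours on $C'$, since inserting it would contradict the maximality of $F(C)$.

If $r\ge2$, any $z'\in R\setminus\{z\}$ has $d_{C'}(z')\ge f-2\ge N/2>|C'|/2$, a contradiction. So $r=1$, and
$$d(a),d(b)\le(N-1)/2+1=n/2<f.$$
Thus $a$ and $b$ are light. The same holds for the interior $a'b'$ of a second such gap. But then $a$ is adjacent to the consecutive vertices $a',b'$ of $C'$, a contradiction.

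### Step 4. The gaps of a light vertex

We claim that for every light $z\in R$ and every gap $uYv$ of $z$ with $Y$ nonempty,
$$\gamma+F^*(Y)\le f-F(C).\tag{4}$$

Write $Y=y_1\dots y_\ell$ and $T=C-Y$. For a neighbour $w$ of $z$, put $h(w)=[wz]$. Every gap of $z$, say from $w$ to $w'$ and of size $k$, satisfies
$$k+1\ge2+h(w)-h(w').$$
For $k=0$, this follows from (B). For $k=1$, it could fail only if $[wz]=[zw']=1$, which gives nonnegative gain and contradicts (C). For $k\ge2$, it is trivial.

Summing over the $d_C(z)-1$ gaps that form $T$ gives $|T|-1\ge2(d_C(z)-1)-1$. That is,
$$2d_C(z)\le|T|+2.$$

No $z'\in R\setminus\{z\}$ is adjacent to all of $z,y_1,y_\ell$. Otherwise $zz'$ could be inserted between $u$ and $y_1$, and $z'z$ between $y_\ell$ and $v$. One of these insertions contradicts (A). Hence each such $z'$ contributes at most $3$ to the left side of
$$d(y_1)+d(y_\ell)+2d(z)\ge2n+2.$$
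Using $n=|T|+\ell+r$, we obtain
$$
\begin{aligned}
d_T(y_1)+d_T(y_\ell)&\ge2n+2-2(\ell-1)-3(r-1)-(|T|+2)\\
&=|T|+5-r\ \ge\ |T|+2.
\end{aligned}
$$
We can therefore replace $Y$ by $z$ and insert $Y$ into $T$ in its better direction. The new cycle is longer than $C$ and has at least $F(C)+\gamma+F^*(Y)-1$ forward steps. It is not good, which proves (4).

By (B), (C) and (4), **every gap of a light vertex of $R$ has gain at most $-1$.**

### Step 5. We have $F(C)=f$

Suppose $F(C)\ge f+1$. By (B), no vertex of $R$ has a gap of size $0$, and all vertices of $R$ are light. In particular, $R$ is a clique.

For $z\in R$ and any gap $uy_1\dots y_\ell v$ of $z$, with interior $Y$, inequality (4) reads
$$[uz]+[zv]+\big(F^*(Y)-F(Y)\big)+\big(F(C)-f\big)\le[uy_1]+[y_\ell v]\le2.$$
By (2), the average of $[uz]+[zv]$ over the gaps is $1$. So equality holds throughout for every gap, and:

- $F(C)=f+1$;
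- every gap has at least two more forward than backward steps;
- $[wz]$ has the same value, say $h_z$, for all neighbours $w$ of $z$ on $C$.

If $r=1$, summing over the gaps gives
$$2\delta\le2F(C)-N=2f-n+3.$$
But (3) gives $2\delta\ge(2f-n+1)+3$, a contradiction.

If $r=2$, write $R=\{a,b\}$. For $u,v$ on $C$, every path $uabv$ has $h_a+[ab]+1-h_b$ forward steps, and every path $ubav$ has $h_b+[ba]+1-h_a$. These two numbers sum to $3$. Choose $P\in\{ab,ba\}$ for which the number is at least $2$.

If $r=3$, let $P$ be a directed Hamilton path of $R$.

In both cases $F(uPv)\ge2$ for the segment in Lemma 6. That lemma gives a good Hamilton cycle, a contradiction.

### Step 6. The final count

The cycle $C_0$ is not good. Otherwise $r=1$, and by Steps 3 and 5 we would have preferred $C_0$ to $C$, since $C_0$ misses only the heavy vertex $x$. So $F(C_0)=f-1$, and the gains of $x$ on $C_0$ sum to $S$.

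Consider a gap of $x$ on $C_0$ with size $k$ and gain $\gamma\in\{1,2\}$. Replacing its interior by $x$ gives a cycle that misses $k$ vertices and has $f-1+\gamma$ forward steps. By the choice of $C$ and Step 5, we have $k\ge r$, and $k\ge r+1$ if $\gamma=2$. Thus $k\ge\gamma+r-1$.

Summing over the gaps of positive gain gives $K\ge S+r-1$. By (3),
$$2\delta\ge(f-S)+(K+2)\ge f+r+1.$$

Let $z\in R$ be any light vertex. All its gains are at most $-1$, so (2) gives $2d_C(z)\le f$. Hence
$$f\ge2d_C(z)\ge f+r+1-2d_R(z)\ge f+3-r\ge f.$$
Equality holds throughout. Therefore $r=3$, $d_R(z)=2$, and every gap of $z$ has gain exactly $-1$.

By (A), $R$ is a triangle. Let $P=p_1p_2p_3$ be a directed path on $R$, and take $uYv$ and $C'$ as in Lemma 6. By (A), $Y$ is nonempty.

The cycle $C'$ is not good. Indeed, if $|Y|=1$, it is longer than $C$. If $|Y|\ge2$, Lemma 6 gives a Hamilton cycle with at least $F(C')$ forward steps. Consequently,
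$$F(uYv)\ge F(uPv)+1=[up_1]+[p_3v]+3.$$

Neither $p_1$ nor $p_3$ has a neighbour in $Y$. So the gap of $p_1$ starting at $u$ contains $uYv$, and its gain is at most $[up_1]+1-F(uYv)\le-2$. Likewise, the gap of $p_3$ ending at $v$ has gain at most $-2$.

By (A), one of $p_1,p_3$ is light, and all gains of that vertex equal $-1$. This contradiction proves Theorem 1. ∎

## 4. Proof of Theorem 2

Throughout this section, $G$ is an Ore graph, and hence is 2-connected. The usual way of closing a Hamilton path into a cycle may reverse a long subpath. We first show that boundedly many new steps suffice. Steps are ordered pairs, so a reversed edge counts as a new step.

**Lemma 7.** *If a cycle $C$ misses $r$ vertices, then some Hamilton cycle has at most $4r$ steps that are not steps of $C$.*

*Proof.* By induction, it suffices to add some $k\ge1$ vertices to $C$ using at most $4k$ new steps.

Let $Q$ be a component of $G-C$. Call a vertex of $C$ an *attachment* if it has a neighbour in $Q$. There are at least two attachments. Take a shortest segment $uYv$ between attachments, and replace $Y$ by a path $P$ in $Q$. If $Y$ is empty, we are done.

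Otherwise no two attachments are consecutive, and $Y$ contains none. Put $T=C-Y$. For $q\in Q$ and $y\in Y$,
$$n\le d(q)+d(y)\le\Big(|Q|-1+\frac{|T|+1}2\Big)+\big(d_T(y)+n-|T|-|Q|-1\big).$$
Thus $d_T(y)\ge(|T|+3)/2$, and Lemma 5 lets us insert $Y$ into $T$. In total we used at most $|P|+3\le4|P|$ new steps. ∎

**Lemma 8.** *For every Hamilton path $P$, some Hamilton cycle has at most $6404$ steps that are not steps of $P$.*

*Proof.* Write $P=v_1\dots v_n$. We may assume $n>6404$ and $v_1\not\sim v_n$. Since $d(v_1)+d(v_n)\ge n$, some $i$ satisfies $v_i\sim v_1$ and $v_{i+1}\sim v_n$. Two new steps close $v_1\dots v_i$ and $v_{i+1}\dots v_n$ into cycles $C_1,C_2$, of orders $n_1,n_2$, where one may degenerate to an edge. If either order is at most $800$, apply Lemma 7 to the other cycle. So assume $n_1,n_2>800$.

A *bridge* is a pair of segments $aXa'$ of $C_1$ and $bYb'$ of $C_2$ with $a\sim b'$ and $b\sim a'$. Let $T_1,T_2$ be the complementary segments, from $a'$ to $a$ and from $b'$ to $b$. Together with the steps $ab'$ and $ba'$, they form a cycle that misses exactly $X\cup Y$ and has at most four new steps. If some bridge has $|X|,|Y|\le800$, Lemma 7 finishes the proof. Assume there is no such bridge.

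*The two cycles span nearly complete graphs.* Take consecutive vertices $a_1,\dots,a_{800}$ of $C_1$ and $b_1,\dots,b_{800}$ of $C_2$. Two edges $a_ib_j$ with the same value of $i+j$ would give an excluded bridge. So fewer than $1600$ edges join these two blocks. Averaging over the blocks of one cycle shows that any $800$ consecutive vertices of $C_i$ send at most $2n_{3-i}$ edges to $C_{3-i}$.

Call a vertex of $C_i$ *typical* if it has at most $n_{3-i}/20$ neighbours in $C_{3-i}$. Among any $800$ consecutive vertices, at most $40$ are atypical. Hence $C_i$ has at most $n_i/20$ atypical vertices.

We claim that every typical $a\in C_i$ has at least $0.85n_i$ neighbours in $C_i$. By symmetry, let $i=1$. If $n_1\ge n/3$, choose a typical non-neighbour of $a$ in $C_2$. Its degree is at most $n_2+n_1/20$, so
$$d_{C_1}(a)\ge n-(n_2+n_1/20)-n_2/20\ge0.85n_1.$$
If $n_1<n/3$, the typical vertices of $C_1$ have degree less than $n/2$. They therefore form a clique, and the claim follows again.

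*Choosing a bridge.* In one of the cycles, say $C_1$, every vertex has a neighbour in the other cycle. Otherwise some non-adjacent pair would have degree sum at most $n-2$.

Call two vertices of $C_1$ *far* if their distance along $C_1$ is at least $n_1/3$. Some far pair sends two disjoint edges to $C_2$. If not, the vertices of each far pair have the same unique neighbour in $C_2$. Any two consecutive vertices are far from a common vertex, so this neighbour would be the same for all of $C_1$, contradicting 2-connectivity.

These two disjoint edges define two bridges, with complementary segments. Choose one with $|Y|\le n_2/2$. Then $|T_i|\ge n_i/3$ for $i=1,2$, so every typical vertex of $C_i$ has at least
$$|T_i|-0.15n_i\ge|T_i|/2+1$$
neighbours in $T_i$.

Form the cycle given by this bridge. If $X$ has a typical vertex, use Lemma 5 to insert into $T_1$ the subpath from its first to its last typical vertex. Do the same for $Y$ and $T_2$. At most $160$ vertices remain outside, and we have used at most eight new steps. Lemma 7 finishes the proof. ∎

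*Proof of Theorem 2.* A *cover* is a partition of $V(G)$ into paths and cycles. Here we allow one-vertex paths, and also 2-cycles, which traverse an edge once in each direction. Lemma 5 remains valid for these. Define the weight of a cover as
$$\#\{\text{backward steps}\}+4\,\#\{\text{paths}\}+2\,\#\{\text{cycles}\}.$$
Choose a cover of minimum weight, then with the fewest pieces, and then with the fewest paths. Its weight is at most $4k$.

The last vertex of a path is not adjacent to the first vertex of the same or another path, since adding that step would lower the weight.

*There is at most one path.* Otherwise let $y$ end a path $P$, and let $x$ start a different path $Q$. Then $d(x)+d(y)\ge n$. Every neighbour of $x$ has a successor, and every neighbour of $y$ has a predecessor. The cover has fewer than $n$ steps, so some step $ww'$ has $w\sim x$ and $w'\sim y$.

Replace $ww'$ by $wx$ and $yw'$. The number of paths drops by one. The number of cycles increases by one if $ww'$ lay on $P$ or $Q$, and otherwise does not increase. Neither the weight nor the number of pieces increases, a contradiction.

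*There is at most one cycle.* Suppose $C_1,C_2$ are two cycles of the cover. If an edge joins them, use it in its forward direction to combine them into one path. This does not increase the weight and reduces the number of pieces. So no edge joins them.

Put $U=V(G)\setminus V(C_1\cup C_2)$. For all $a\in C_1$ and $b\in C_2$, Ore's condition gives $d_U(a)+d_U(b)\ge|U|+2$. Apply this to the first and to the second vertices of one step from each cycle. It follows that one of the cycles has a step $aa'$ with $d_U(a)+d_U(a')\ge|U|+2$. Delete that step.

The set $U$ is covered by cycles and at most one path. By Lemma 5, the path just created can be inserted into one of these pieces. Again the weight does not increase and the number of pieces drops, a contradiction.

Thus $V(G)$ is partitioned into at most two paths with at most $4k$ backward steps in total. If there is one path, apply Lemma 8. If there are two, concatenate them by an edge $e$, added to $G$ if necessary, and apply Lemma 8 in $G+e$. If the resulting cycle uses $e$, delete $e$ and apply Lemma 8 in $G$. The final cycle has at most $4k+2\cdot6404$ backward steps.

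The bounds on $b(G)$ follow from (1) and the Gallai–Milgram theorem. ∎

**The factor cannot be below $5/4$.** Let $a\ge2$, $s\ge1$ and $q=4s+2$. On $\{0,\dots,q-1\}\times\{1,\dots,a\}$, join distinct vertices $(i,j)$ and $(i',j')$ if $j=j'$, or if $i$ and $i'$ have cyclic distance greater than $s$ modulo $q$. This graph has $\delta\ge n/2$ and $\alpha=a$. Orient each edge towards the larger first coordinate.

Assign to each step its *advance* $(i'-i)\bmod q\in\{1,\dots,q-1\}$. The total advance of a cycle is $q$ times its number of backward steps. A Hamilton cycle has $aq$ steps, and at least $a$ of them change $j$ and so advance by at least $s+1$. Hence $b(G)\ge(1+s/q)\alpha(G)$, and $s/q\to1/4$ as $s\to\infty$.

## 5. Joined graphs and random graphs

An $N$-vertex graph, $N\ge3$, is a *$c$-expander* if:

- every set $X$ with $|X|<N/(2c)$ has at least $c|X|$ neighbours outside $X$;
- any two disjoint sets of size at least $N/(2c)$ are joined by an edge.

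Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov [5, Theorem 7.1] showed that, for every sufficiently large constant $c$, any two distinct vertices of a $c$-expander are the ends of a Hamilton path. Fix such an integer $c\ge2$, and put $\lambda=c+1$ and $L=20\lambda$.

*Proof of Theorem 3.* Let $H$ be a Hamilton cycle of $G=(V,E)$. We may assume $n>2Lm$, since otherwise $H$ suffices. Let $\Gamma(X)$ be the set of vertices with a neighbour in $X$. Since $G$ is $m$-joined, we have $\alpha(G)<2m$ and
$$|V\setminus\Gamma(X)|<2m\quad\text{whenever }|X|\ge m.\tag{5}$$

**Reserving two sets.** Fix disjoint sets $W_1,W_2$ of size $Lm$. Given sets $B_1,B_2$, let $B=B_1\cup B_2$, let $Z$ consist of $B$ and its neighbours on $H$, and put $W_i'=W_i\setminus Z$. Choose $B_1,B_2$ with $|B_1|+|B_2|$ maximum subject to
$$|B_i|<m,\qquad|\Gamma(B_i)\cap W_i'|\le\lambda|B_i|\qquad(i=1,2).$$
The empty sets satisfy these conditions. We have $|Z|<6m$, and we claim that
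$$|\Gamma(X)\cap W_i'|\ge\lambda|X|\quad\text{for }i=1,2\text{ and all }X\subseteq V\setminus B\text{ with }|X|\le2m.\tag{6}$$

Suppose $X$ violates (6), and add $X$ to $B_i$. Both neighbourhood inequalities persist, since $Z$ only grows. By maximality, $m\le|B_i\cup X|<3m$. The enlarged $Z$ has size less than $12m$, so (5) gives $(L-14)m\le3\lambda m$, which is false. This proves (6).

**Covering the rest.** The edges of $H$ that meet $B$ form fewer than $2m$ disjoint paths. These paths have vertex set $Z$, fewer than $4m$ edges in total, and no end in $B$. By Gallai–Milgram, $V\setminus(Z\cup W_1\cup W_2)$ can be partitioned into fewer than $2m$ directed paths.

We thus have at most $4m$ *initial paths* that partition $V\setminus(W_1'\cup W_2')$. Their ends lie outside $B$, and they have at most $4m$ backward steps in total. We will join them, without reversing any, through $W_1'$.

**Growing trees.** We use the Friedman–Pippenger argument [7] with the roll-back idea described in [4], and include the proof.

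Consider a set of ordered pairs $(v,w)$ with $v\notin B$, $w\in W_1'$ and $v\sim w$. Call $w$ a *child* of $v$. We require that each vertex be a child at most once, and that each $v$ have $\operatorname{ch}(v)\le3$ children. Let $U$ be the set of children, and put
$$s(X)=|\Gamma(X)\cap(W_1'\setminus U)|-\sum_{v\in X}(3-\operatorname{ch}(v)).$$
Call the set of pairs *safe* if $s(X)\ge0$ for all $X\subseteq V\setminus B$ with $|X|\le2m$. The empty set is safe by (6). Deleting a pair $(v,w)$ preserves safety, because it frees the neighbour $w$ of $v$.

*Claim. If the set is safe, $|U|\le16m$, $v\notin B$ and $\operatorname{ch}(v)\le2$, then $v$ can be given a new child while preserving safety.*

Call $X\subseteq V\setminus(B\cup\{v\})$ *tight* if $|X|\le2m$ and $s(X)=0$. If $m\le|X|\le2m$, then (5) gives $s(X)\ge(L-6-16-2-6)m>0$. So tight sets have size less than $m$. Since $s$ is submodular, the union of two tight sets is tight. Let $X_0$ be the union of all tight sets.

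As $s(X_0\cup\{v\})\ge0=s(X_0)$, the vertex $v$ has a neighbour $w\in W_1'\setminus U$ outside $\Gamma(X_0)$. Add the pair $(v,w)$. This leaves $s(X)$ unchanged if $v\in X$ or $X$ is tight, and otherwise lowers it by at most one. The claim follows.

**Joining the paths.** Start with no pairs. Suppose there are currently $j\ge2$ paths. Put $h=\lfloor j/2\rfloor$, and let $t_j\ge0$ be least with $2^{t_j}h\ge m$.

Take as roots the last vertices of $h$ paths and the first vertices of $h$ other paths. Use the claim to grow a complete binary tree of depth $t_j$ from each root. This adds fewer than $8m$ children. The two families of trees have disjoint leaf sets of size at least $m$, so an edge joins these sets.

This edge and two tree paths join the last vertex of one path to the first vertex of another, through $2t_j$ vertices of $W_1'$. Keep the pairs on these two tree paths, and delete all other pairs added in this round.

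We check that the claim always applies. At the start of a round, an end has at most one child: it can remain an end after being used in a link only if it was a one-vertex path. Also, $t_j>t$ holds for at most $2m/2^t$ values of $j$, so $\sum_jt_j\le4m$. At most $8m$ children are therefore kept, and $|U|\le16m$ throughout.

**Closing the cycle.** We end with a single path $P$, whose ends lie outside $B$. The remaining set $W$ satisfies $W_2'\subseteq W\subseteq W_1'\cup W_2'$, so $|W|\ge(L-6)m\ge2cm$.

The graph $G[W]$ is a $c$-expander. A set $X\subseteq W$ with $|X|\le m$ has at least $(\lambda-1)|X|=c|X|$ neighbours in $W\setminus X$, by (6). If $m\le|X|<|W|/(2c)$, it has at least $|W|-|X|-m\ge c|X|$ such neighbours. The second condition holds because $|W|/(2c)\ge m$.

By (6), we can choose distinct neighbours in $W$ for the two ends of $P$. A Hamilton path of $G[W]$ between them completes a Hamilton cycle of $G$. At most $2Lm+4m$ of its steps lie outside the initial paths, so at most $(2L+8)m$ steps are backward. ∎

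*Proof of Corollary 4.* Put $m=\lceil3\log(np)/p\rceil$. The probability that $G(n,p)$ is not $m$-joined is at most
$$\binom nm^2(1-p)^{m^2}\le\big((en/m)^2e^{-pm}\big)^m\le(np)^{-m}=o(1).$$
In the stated range, $G(n,p)$ is whp Hamiltonian [12], so Theorem 3 gives the upper bound. The lower bound follows from (1) and the standard fact that whp $\alpha(G(n,p))=\Theta(\log(np)/p)$ in this range [11, Chapter 7]. ∎

## References

1. J. Ai, Q. Guo, G. Gutin, Y. Lan, Q. Shao, A. Yeo and Y. Zhou, *Oriented discrepancy of Hamilton cycles in oriented graphs satisfying Ore-type condition*, arXiv:2501.05968.
2. J. A. Bondy and C. Thomassen, *A short proof of Meyniel's theorem*, Discrete Math. 19 (1977).
3. Y. Chang, Y. Cheng, Z. Wang, S. Wei and J. Yan, *An Ore-type theorem for oriented discrepancy of Hamilton cycles*, arXiv:2603.18915.
4. N. Draganić, M. Krivelevich and R. Nenadov, *Rolling backwards can move you forward: on embedding problems in sparse expanders*, Trans. Amer. Math. Soc. 375 (2022).
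5. N. Draganić, R. Montgomery, D. Munhá Correia, A. Pokrovskiy and B. Sudakov, *Hamiltonicity of expanders: optimal bounds and applications*, arXiv:2402.06603.
6. A. Freschi and A. Lo, *An oriented discrepancy version of Dirac's theorem*, J. Combin. Theory Ser. B (2024); arXiv:2211.06950.
7. J. Friedman and N. Pippenger, *Expanding graphs contain all small trees*, Combinatorica 7 (1987).
8. T. Gallai and A. N. Milgram, *Verallgemeinerung eines graphentheoretischen Satzes von Rédei*, Acta Sci. Math. (Szeged) 21 (1960).
9. S. Gerke, Q. Guo, G. Gutin, Y. Hao, W. Veeranonchai and A. Yeo, *Backward arcs in Hamilton oriented cycles and paths in directed graphs with independence number two*, arXiv:2603.22993.
10. L. Gishboliner, M. Krivelevich and P. Michaeli, *Oriented discrepancy of Hamilton cycles*, J. Graph Theory (2023); arXiv:2203.07148.
11. S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
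12. J. Komlós and E. Szemerédi, *Limit distribution for the existence of Hamiltonian cycles in a random graph*, Discrete Math. 43 (1983).
13. O. Ore, *Note on Hamilton circuits*, Amer. Math. Monthly 67 (1960).
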